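\documentclass[reqno]{amsart}

\usepackage[a4paper, left=1.4in,right=1.4in]{geometry}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\FIM}{FIM}
\DeclareMathOperator{\FG}{FG}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The growth of free inverse monoids via percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kambites, Nyberg-Brodda, Szak\'acs and Webb proved that the exponential growth rate of the free inverse monoid of rank $r\geq 2$ is the largest real root of an explicit polynomial, and lies strictly between $2r-1$ and $2r$. We give a short proof which neither enumerates Munn trees nor computes the growth series. It rests on evaluating, in two ways, the probability that a random subtree of the Cayley graph of the free group contains a given vertex. We also recover their asymptotics for large rank and their formula for the growth rate of the idempotents.
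\end{abstract}

\maketitle

\section{Introduction}

\noindent Growth has been a basic invariant of finitely generated groups since work of Schwartz \cite{Schwartz} and Milnor \cite{Milnor}, and it makes equally good sense for monoids. For free groups and free monoids it is found at once by counting words. Free inverse monoids are harder, as their elements are described not by words but by finite trees with marked vertices \cite{Munn, Scheiblich}.

The growth rate of the free inverse monoid $\FIM_r$ of rank $r\geq 2$ was determined by Kambites, Nyberg-Brodda, Szak\'acs \& Webb \cite{KNSW}. With $p=2r-1$, they showed that it lies in $(p,p+1)$ and is the largest real solution of
\begin{equation}\label{Eq:poly}
p^py^{p-2}-(py-1)^{p-1}=0.
\end{equation}
Their proof counts the spheres exactly using Fuss--Catalan numbers, applies Stirling's formula, and then solves an optimization problem to find the dominant term. They asked for a conceptual explanation of the polynomial.

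In this article, we prove their theorem by weighing the elements of $\FIM_r$ instead of counting them. Keep each edge of the Cayley graph of the free group independently with probability $a<1/p$. A vertex at distance $t$ from the identity then stays connected to it with probability $a^t$. In \S\ref{Sec:weights} we rewrite this fact as an identity for a sum over Munn trees (Lemma~\ref{Lem:cluster}), and in \S\ref{Sec:idempotents} we read off from it the growth rate of the idempotents (Theorem~\ref{Thm:idempotents}).

In \S\ref{Sec:main}, which is independent of \S\ref{Sec:idempotents}, we prove the main theorem (Theorem~\ref{Thm:main}). Give each element of length $K$ the weight $y^{-K}$, and consider the two conditions
\begin{equation}\label{Eq:two}
a(1-a)^{p-1}=y^{-2}\qquad\text{and}\qquad ay=\frac1p.
\end{equation}
Under the first, the elements lying over a reduced word of length $t$ have total weight proportional to $(ay)^t$. Under the second, this decay exactly offsets the growth of the free group. Every value of $t$ then carries about the same weight, which forces $y$ to be the growth rate. Eliminating $a$ from \eqref{Eq:two} gives \eqref{Eq:poly}, and this explains the polynomial. Beyond elementary calculus and probability, the only result we use without proof is Munn's description of $\FIM_r$.

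\section{Preliminaries}\label{Sec:prelim}

\noindent Here we fix notation and describe the related literature. Background on inverse monoids can be found in \cite{Lawson}. Throughout, $X$ is a set of finite size $r\geq 2$, and $p=2r-1$.

\subsection{Growth}

We regard the free inverse monoid $\FIM_r$ on $X$ as a monoid generated by $X\cup X^{-1}$. The \textit{length} $\ell(m)$ of an element $m$ is the least length of a word representing it, and the \textit{sphere} $S(K)$ consists of the elements of length $K$. The \textit{exponential growth rate} of a subset $A\subseteq \FIM_r$ is
\[
\limsup_{K\to\infty}|S(K)\cap A|^{1/K}.
\]
For $A=\FIM_r$ this is a limit, by submultiplicativity, although we shall not need that fact.

\subsection{Munn trees}

Let $\Gamma$ be the Cayley graph of the free group $\FG(X)$, an undirected tree in which all vertices have degree $p+1$. Write $|g|$ for the distance from $1$ to a vertex $g$, and $\sigma_t$ for the number of vertices with $|g|=t$. Since $\sigma_0=1$ and $\sigma_t=(p+1)p^{t-1}$ for $t\geq1$, we have
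\begin{equation}\label{Eq:free-group}
p^t\leq\sigma_t\leq 2p^t\qquad(t\geq 0).
\end{equation}

By a \textit{subtree} we always mean a finite connected subgraph $T$ of $\Gamma$ containing $1$, and $|T|$ denotes its number of edges. A \textit{Munn tree} is a pair $(T,g)$ consisting of a subtree and one of its vertices; its \textit{trunk} is the geodesic from $1$ to $g$. A word over $X\cup X^{-1}$ spells out a walk in $\Gamma$ from $1$, and so determines a Munn tree: $T$ is the subgraph traced by the walk and $g$ is its endpoint. Munn's theorem \cite{Munn} (see also \cite[Chapter~6]{Lawson}) says that two words are equal in $\FIM_r$ if and only if they determine the same Munn tree. We therefore identify $\FIM_r$ with the set of Munn trees. The idempotents are the pairs $(T,1)$.

\subsection{Earlier work on growth and percolation}

Besides the enumeration in \cite{KNSW}, there is an approach to the growth of $\FIM_r$ through the growth series. Bodart, Carvalho \& Monteiro \cite{BCM} deduce from an unambiguous context-free grammar that this series is algebraic, a result they attribute to Lau, and they analyse its singularities to prove that $\FIM_r$ is growth tight. Parry \cite{Parry} had earlier proved algebraicity for wreath products such as $\mathbb{Z}/2\mathbb{Z}\wr\FG(X)$. We compare our argument with the series method in Remark~\ref{Rem:series}.

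The device of studying connected subgraphs by summing their probabilities as percolation clusters is classical. It was used on regular trees by Fisher \& Essam \cite{FE}, and for lattice animals by Kesten \cite[Chapter~5]{Kesten}. Lemma~\ref{Lem:cluster} is an instance of it, and we claim no novelty for that identity. Percolation clusters have also been related to the spectra of lamplighter groups by Lehner, Neuhauser \& Woess \cite{LNW}. The length formula of Lemma~\ref{Lem:length} and the idea of sorting elements by trunk length are taken from \cite{KNSW}. Our contribution is the observation that the cluster identity, at one well-chosen value of the parameter, determines the growth rate.

\section{The weight of a trunk}\label{Sec:weights}

\noindent This section contains the two facts about Munn trees that we need: a formula for their length, and the value of a weighted sum over all those with a given trunk.

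\begin{lemma}\label{Lem:length}
Every Munn tree satisfies $\ell(T,g)=2|T|-|g|\geq |g|$.
\end{lemma}

\begin{proof}
Consider a walk from $1$ to $g$ which traces $T$. It crosses each of the $|g|$ trunk edges at least once. Any other edge of $T$ has $1$ and $g$ on the same side, so is crossed at least twice. The walk thus has at least $|g|+2(|T|-|g|)$ steps. To attain this bound, begin with the walk along the trunk, and repeatedly insert a two-step detour across an unused edge of $T$ at a vertex already visited.
\end{proof}

\begin{lemma}\label{Lem:cluster}
Let $0<a<1/p$ and $g\in\FG(X)$. Then
\begin{equation}\label{Eq:cluster}
\sum_{T\ni g}\bigl(a(1-a)^{p-1}\bigr)^{|T|}=\frac{a^{|g|}}{(1-a)^{p+1}},
\end{equation}
where the sum is over all subtrees containing $g$.
\end{lemma}

\begin{proof}
Keep each edge of $\Gamma$ independently with probability $a$, delete the others, and let $C$ be the connected component of $1$. As $\Gamma$ is a tree, $\Prob(g\in C)=a^{|g|}$. By \eqref{Eq:free-group}, the probability that $C$ reaches distance $t$ from $1$ is at most $2(pa)^t$, which tends to $0$. So $C$ is almost surely finite, and
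\[
a^{|g|}=\sum_{T\ni g}\Prob(C=T).
\]
A subtree $T$ with $n$ edges has $n+1$ vertices, so exactly $(p+1)(n+1)-2n$ other edges of $\Gamma$ meet it. We have $C=T$ precisely when these edges are deleted and those of $T$ are kept. Hence $\Prob(C=T)=a^n(1-a)^{(p-1)n+p+1}$, which gives \eqref{Eq:cluster}.
\end{proof}

\section{Growth of the idempotents}\label{Sec:idempotents}

\noindent As a first application, we let $a$ approach $1/p$ in Lemma~\ref{Lem:cluster}. This gives the following result of \cite[\S4]{KNSW}.

\begin{theorem}\label{Thm:idempotents}
For $r\geq 2$, the set of idempotents of $\FIM_r$ has exponential growth rate
\[
\sqrt{\frac{p^p}{(p-1)^{p-1}}}=\left(\frac{2r-1}{2r-2}\right)^{r-1}\sqrt{2r-1}.
\]
As $r\to\infty$, this is $\sqrt{e(2r-1)}+o(1)$.
\end{theorem}

\begin{proof}
Let $b_n$ be the number of subtrees with $n$ edges. By Lemma~\ref{Lem:length} there are $b_n$ idempotents of length $2n$ and none of odd length. Their growth rate is therefore $R^{-1/2}$, where $R$ is the common radius of convergence of $\sum b_nx^n$ and $\sum(n+1)b_nx^n$.

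Put $x(a)=a(1-a)^{p-1}$ and $\rho=x(1/p)=(p-1)^{p-1}/p^p$. Sum \eqref{Eq:cluster} over all $g$. A subtree with $n$ edges occurs once for each of its $n+1$ vertices, so for $0<a<1/p$ we obtain
\[
\sum_{n\geq0}(n+1)\,b_n\,x(a)^n=\frac{1}{(1-a)^{p+1}}\sum_{t\geq 0}\sigma_ta^t.
\]
By \eqref{Eq:free-group}, the right-hand side is finite for each such $a$, and tends to infinity as $a\to1/p$. Since $x(a)\to\rho$, the first fact gives $R\geq\rho$. The second gives $R\leq\rho$, because a power series is continuous inside its radius of convergence. Thus the growth rate is $\rho^{-1/2}$. The final claim holds because $\bigl(1+\frac1{p-1}\bigr)^{(p-1)/2}=\sqrt e+O(1/p)$.
\end{proof}

\section{Growth of the whole monoid}\label{Sec:main}

\noindent We now turn to $\FIM_r$ itself. We first check that \eqref{Eq:poly} has a root in the right interval, and then apply Lemma~\ref{Lem:cluster} at the corresponding value of $a$.

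\subsection{Existence of a root}

For $y>0$, division by $p^{p-1}y^{p-2}$ turns \eqref{Eq:poly} into
\begin{equation}\label{Eq:rewritten}
y\left(1-\frac1{py}\right)^{p-1}=p.
\end{equation}

\begin{lemma}\label{Lem:root}
Equation \eqref{Eq:poly} has a root in $(p,p+1)$.
\end{lemma}

\begin{proof}
At $y=p$ the left-hand side of \eqref{Eq:rewritten} is less than $p$. At $y=p+1$ it is at least $p+1-\frac{p-1}{p}>p$, by Bernoulli's inequality. Now apply the intermediate value theorem.
\end{proof}

\subsection{The exponential growth rate}

The following is the main theorem of \cite[\S5]{KNSW}.

\begin{theorem}\label{Thm:main}
Let $r\geq2$ and $p=2r-1$. The exponential growth rate of $\FIM_r$ is the largest real root of $p^py^{p-2}-(py-1)^{p-1}$. It is an algebraic number in the interval $(p,p+1)$.
\end{theorem}

\begin{proof}
Let $y>1$ be any root. Put $a=1/(py)$ and $c=(1-a)^{-(p+1)}$. Then $0<a<1/p$, and
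\[
a(1-a)^{p-1}=\frac{(py-1)^{p-1}}{(py)^p}=y^{-2}.
\]
Give each $m\in\FIM_r$ the weight $y^{-\ell(m)}$. By Lemmas~\ref{Lem:length} and~\ref{Lem:cluster}, for every $g\in\FG(X)$ we have
\[
\sum_{T\ni g}y^{-\ell(T,g)}=y^{|g|}\sum_{T\ni g}y^{-2|T|}=c\,(ay)^{|g|}=c\,p^{-|g|}.
\]
Hence, by \eqref{Eq:free-group}, \textit{for every $t\geq0$ the elements with trunk length $t$ have total weight between $c$ and $2c$}.

Elements of $S(K)$ have trunk length at most $K$, whereas all trunk lengths occur in $\FIM_r$. It follows that
\[
|S(K)|\,y^{-K}\leq 2c\,(K+1)\qquad\text{and}\qquad\sum_{K\geq0}|S(K)|\,y^{-K}=\infty.
\]
The inequality shows that the growth rate is at most $y$, and the divergence shows, by the root test, that it is at least $y$.

So every root greater than $1$ is equal to the growth rate. In particular there is at most one such root, and Lemma~\ref{Lem:root} provides one in $(p,p+1)$. That root is therefore both the growth rate and the largest real root.
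\end{proof}

The behaviour for large rank found in \cite{KNSW} can be read off from \eqref{Eq:rewritten}.

\begin{corollary}
As $r\to\infty$, the exponential growth rate $y$ of $\FIM_r$ satisfies
\[
y=p+1-\frac{3}{2p}+O\!\left(\frac1{p^2}\right)=2r-\frac{3}{4r}+O\!\left(\frac1{r^2}\right).
\]
\end{corollary}

\begin{proof}
Let $a=1/(py)$. By Taylor's theorem, $(1-a)^{p-1}$ differs from $1-(p-1)a+\binom{p-1}{2}a^2$ by at most $\binom{p-1}{3}a^3\leq y^{-3}$. Substituting in \eqref{Eq:rewritten} and using $p<y<p+1$, we get
\[
p=y-\frac{p-1}{p}+\frac{(p-1)(p-2)}{2p^2y}+O\!\left(\frac1{p^2}\right)
=y-1+\frac{3}{2p}+O\!\left(\frac1{p^2}\right).\qedhere
\]
\end{proof}

\begin{remark}\label{Rem:series}
For comparison, here is what a proof through the growth series involves. Cutting a Munn tree into its trunk and branches, and decomposing the branches recursively, leads to
\[
\sum_{K\geq0}|S(K)|z^K=B^{p+1}+\frac{(p+1)zB^{2p}}{1-pzB^{p-1}},\qquad\text{where } B=1+z^2B^p.
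\]
One must then control the convergence of the implicitly defined series $B$, show that the denominator vanishes before $B$ becomes singular, eliminate $B$, and decide which root of the resulting polynomial has been found. The two methods are linked by the substitution $z^2=a(1-a)^{p-1}$, $B=1/(1-a)$. Our proof, however, has no recursive decomposition and no implicit function. Convergence comes from the bound $2(pa)^t\to0$, and no separate argument is needed to identify the root. What we give up is the exact value of $|S(K)|$, which both the series and the formulae of \cite{KNSW} provide.
\end{remark}

\begin{example}
In rank $2$ we have $p=3$, and eliminating $y$ from \eqref{Eq:two} leaves $(1-a)^2=9a$. The edges of the $4$-regular tree should thus be kept with probability $a=(11-3\sqrt{13})/2\approx0.0917$, and $\FIM_2$ has growth rate $1/(3a)=(11+3\sqrt{13})/6\approx3.636$, in agreement with \cite{KNSW}.
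\end{example}

\end{document}
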